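# Cobra walks cover every graph in O(n log n) rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a coalescing-branching random walk, or cobra walk, each active vertex activates two random neighbours for the next round. We prove that on every connected simple graph with $n$ vertices, all expected hitting times are $O(n)$ and the cover time is $O(n\log n)$. Both bounds are optimal, and they hold for every fixed branching factor greater than one. This proves a conjecture of Dutta, Pandurangan, Rajaraman and Roche, restated by Mitzenmacher, Rajaraman and Roche. The best previous worst-case cover time bound was $O(n^2\log n)$. We also disprove the conjecture that the cover time of a $k$-ary tree is proportional to its diameter.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, degrees $d(x)$ and maximum degree $\Delta$. Fix $\rho\in(0,1]$. In each round $t\ge1$, each vertex $x$ chooses a uniform neighbour and, with probability $\rho$, a second uniform neighbour. All choices are independent. Let $R_t(x)$ be the set chosen. The *cobra walk* from $u$ with branching factor $1+\rho$ is
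$$S_0=\{u\},\qquad S_t=\bigcup_{x\in S_{t-1}}R_t(x).$$
Put $\tau_v=\min\{t\ge0:v\in S_t\}$, $H(u,v)=\mathbb E_u\tau_v$ and $\tau_{\rm cov}=\max_v\tau_v$. The *cover time* is $\max_u\mathbb E_u\tau_{\rm cov}$.

The case $\rho=1$ is the standard 2-cobra walk. Walks with more than two choices per vertex contain it, so our upper bounds apply to them too.

### Previous results

The push rumour spreading protocol informs every graph in $O(n\log n)$ rounds [6]. In that protocol an informed vertex stays active forever, whereas a cobra walk keeps no memory of visited vertices. Dutta, Pandurangan, Rajaraman and Roche [5] introduced cobra walks, proved an $O(n\log n)$ cover time bound for trees, and conjectured it for all graphs. The conjecture is restated in the conclusion of [8]. The known bounds for general graphs are as follows.

- Mitzenmacher, Rajaraman and Roche [8] bounded the cover time by $O(n^{11/4}\log n)$.
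- Cooper, Radzik and Rivera [4] proved the bounds $O(|E|+\Delta^2\log n)$ and $O(|E|\log n)$.
- Georgakopoulos, Haslegrave, Sauerwald and Sylvester [7] proved an $O(|E|)$ hitting time bound for the choice random walk. This follows one lineage of a 2-cobra walk, so the bound applies to cobra walks.

To our knowledge, the best worst-case bounds were therefore $O(n^2)$ for hitting and $O(n^2\log n)$ for covering.

### New results

Implied constants are absolute unless stated otherwise.

**Theorem 1.** There is an absolute constant $C$ such that, for all $G,\rho,u,v$ and all integers $k\ge1$,
$$H(u,v)\le C\rho^{-3}n,\qquad \Pr\nolimits_u(\tau_{\rm cov}>Ck\rho^{-3}n)\le n2^{-k}.$$
In particular, the cover time is $O(\rho^{-3}n\log n)$.

For fixed $\rho$, the hitting and cover time bounds are optimal. Crossing a path takes at least $n-1$ rounds, and covering a star takes $\Omega(n\log n)$ rounds by the coupon collector bound. We have not optimised the dependence on $\rho$.

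Theorem 1 follows from a local estimate. Throughout, set
$$b=\tfrac13\ln(1+\rho),\qquad \theta=e^{-b},\qquad \eta=1-\theta,\qquad N_v=\sum_{x\in V}\theta^{\operatorname{dist}(x,v)}.$$
Then $\theta>3/4$ and $\rho/5\le\eta\le b$.

**Theorem 2.** If $u$ and $v$ are adjacent, then $H(u,v)=O(\rho^{-2}N_v)$.

We also improve the degree-dependent bound of [4].

**Theorem 3.** The cover time is $O(\rho^{-1}|E|+\rho^{-2}\Delta\log n)$.

Finally, it is conjectured in [8, Section 3] that for every fixed $k$ the cover time of a $k$-ary tree is proportional to its diameter. This is false.

**Theorem 4.** Let $\rho=1$ and fix $k\ge14$. The complete $k$-ary tree of height $h$ has cover time $\Omega(h^2/\log h)$ as $h\to\infty$.

### Method

Part of our argument resembles the one that Angel, Mehrabian and Peres [1] used to compare synchronous and asynchronous push&pull. They view spreading as first passage percolation and remove dependence between discrete rounds by a Poisson coupling. They then sum over path segments by re-rooting each at a central vertex. The reciprocal degrees on either side of the centre become random walk probabilities, and choosing the centre costs only a factor $n$.

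Lemma 6 is loosely analogous to these steps. A Poisson comparison lets us treat cobra lineages as independent walks while their intensity stays bounded. Re-rooting the walks bounds that intensity by charging each vertex at most 1, rather than its degree. This is what replaces $|E|$ by $n$.

In terms of the dual epidemic, Lemma 6 says that a typical vertex is likely to be infected at some point in any short time window. Lemma 7 says that a typical vertex is re-infected only a few times. Together they show that it is infected nearly all the time. Lemma 9 sums the errors over all time scales without losing a logarithm.

We also use the duality of Cooper, Radzik and Rivera [3] and exponentially tilted walks as in [7, 2]. Everything needed is proved below.

## 2. Preliminaries

We often *restart* the walk. If $x$ is active at a stopping time, its descendants form a fresh cobra walk from $x$ contained in the original one. In particular, $H$ satisfies the triangle inequality.

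In Sections 2–5, fix adjacent vertices $u,v$, and write $N=N_v$ and $U=V\setminus\{v\}$. Measures are row vectors, functions are column vectors, and $|\nu|$ is the total mass of $\nu$.

### A tilted walk

Define
$$a(x)=\theta^{\operatorname{dist}(x,v)},\quad c(x,y)=a(x)a(y)\mathbf 1_{\{x\sim y\}},\quad m(x)=\sum_yc(x,y),\quad P(x,y)=\frac{c(x,y)}{m(x)}.$$
Then
$$\sum_xa(x)=N,\qquad \sum_xm(x)\le N^2,\qquad c(x,y)\le a(x),\qquad c(u,v)=\theta. \tag{1}$$
For any two neighbours $y,y'$ of $x$,
$$P(x,y)\le e^{2b}P(x,y'). \tag{2}$$
Let $Q$ be the restriction of $P$ to $U\times U$, which describes the walk killed at $v$. Put $\Gamma_k=\sum_{s=0}^{k-1}Q^s$. Reversing walks gives
$$m(x)\Gamma_k(x,y)=m(y)\Gamma_k(y,x). \tag{3}$$
We write $a\Gamma_k(y)=\sum_{z\in U}a(z)\Gamma_k(z,y)$.

**Lemma 5.** Using extra independent coins, one can construct a Markov chain $(X_t)$ with kernel $P$ such that $X_t\in S_t$ for all $t$. The vertex $X_t$ depends only on the choices and coins of the first $t$ rounds.

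*Proof.* Let $X_0=u$. Suppose $X_{t-1}=x$ and write $d=d(x)$. If $x$ makes one choice, follow it. If it chooses $y$ and then $y'$, follow $y$ with probability
$$\frac12+\frac d{2\rho}\big(P(x,y)-P(x,y')\big),$$
and otherwise follow $y'$. This number lies in $[0,1]$, since (2) gives $|P(x,y)-P(x,y')|\le(e^{2b}-1)/d\le\rho/d$. The probability of moving to a given neighbour $y$ is
$$\frac{1-\rho}d+\frac{2\rho}{d^2}\sum_{y'\sim x}\Big(\frac12+\frac d{2\rho}\big(P(x,y)-P(x,y')\big)\Big)=P(x,y).\qquad\square$$

### A Poisson comparison

For $q\in[0,1]$, let
$$f_s(q)=\frac{e^sq}{1-q+e^sq}.$$
This map multiplies the odds $q/(1-q)$ by $e^s$. It is nondecreasing in $s$ and $q$, and $f_s\circ f_{s'}=f_{s+s'}$. Direct calculation gives
$$q+\eta q(1-q)\le f_b(q)\le2q. \tag{4}$$

If $\xi$ is a Bernoulli variable with mean at least $f_s(q)$, and $0\le w\le s$, then
$$\mathbb Ee^{-w\xi}\le e^{-wf_{s-w}(q)}\le e^{-wq}. \tag{5}$$
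Indeed, $\Lambda(s)=\ln(1-q+qe^s)$ is convex with derivative $f_s(q)$, so
$$\ln\mathbb Ee^{-w\xi}\le\Lambda(s-w)-\Lambda(s)\le-w\Lambda'(s-w).$$
The last expression in (5) is the probability that a Poisson$(w)$ number of independent walkers all miss a set of probability $q$.

### The dual epidemic

Following [3], define
$$A_0=\{v\},\qquad A_{t+1}=\{v\}\cup\{x:R_{t+1}(x)\cap A_t\ne\emptyset\}.$$
Then $x\in A_t$ exactly when there is a walk $x=x_0,\dots,x_j=v$ with $j\le t$ and $x_i\in R_{t+1-i}(x_{i-1})$ for $1\le i\le j$. Reversing the order of the first $t$ rounds gives
$$\Pr\nolimits_x(\tau_v>t)=\Pr(x\notin A_t). \tag{6}$$

Given $A_t=A$, the vertices of $U$ belong to $A_{t+1}$ independently. If a fraction $p$ of the neighbours of $x$ lie in $A$, the probability for $x$ is
$$1-(1-p)(1-\rho p)\ \ge\ 1-\frac{1-p}{1+\rho p}\ =\ f_{3b}(p)\ \ge\ f_b(P(x,A)). \tag{7}$$
The last step uses $P(x,A)\le f_{2b}(p)$, which follows from (2).

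We work with a slower epidemic $(B_t)$. Let $B_0=\{v\}$ and $q_t(x)=P(x,B_t)$. Given the past, $B_{t+1}$ contains $v$, and contains each $x\in U$ independently with probability $f_b(q_t(x))$. For $x\in U$, put
$$g_t(x)=\Pr(x\notin B_t),\qquad D_t(x)=\mathbb E\big[q_t(x)(1-q_t(x))\big].$$

The update rule is monotone. By (7), we can couple the epidemics so that $B_t\subseteq A_t$. Since $B_0\subseteq B_1$, the set $B_t$ is stochastically increasing in $t$. Hence
$$\Pr\nolimits_x(\tau_v>t)\le g_t(x),\qquad g_{t+1}\le g_t. \tag{8}$$
By (4), $g_{t+1}\le Qg_t-\eta D_t$. Iterating, and using $0\le g_t\le1$, gives the pointwise bounds
$$g_{t+s}\le Q^sg_t,\qquad \sum_{s=0}^{t}Q^sD_{t-s}\le\frac1\eta. \tag{9}$$

## 3. Infection within a time window

**Lemma 6.** Let $y\in U$ and $k\ge1$. Then $\Gamma_k(u,y)\le m(y)/\theta$. Moreover, for every finite set $I$ of integers that are all at least $k$,
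$$\Pr(y\notin B_t\text{ for all }t\in I)\le\exp\left(-\frac{b\,\theta\,|I|\,\Gamma_k(u,y)}{m(y)+a\Gamma_k(y)}\right).$$

*Proof.* Set
$$K=\max_{x\in U}\Gamma_k(y,x),\qquad \varphi=\sum_{x\in U}\Gamma_k(y,x)P(x,v),\qquad \lambda=\frac bK.$$
Here $K\ge1$, and $\varphi\le1$ is the probability that the $P$-walk from $y$ hits $v$ within $k$ steps.

*Step 1: Poisson comparison.* For $t\ge0$, define a measure on $U$ by
$$w_t=\lambda\sum_{0\le s<k,\ t+s\in I}Q^s(y,\cdot).$$
Then $0\le w_t\le b$ pointwise, and
$$w_t\le w_{t+1}Q+\lambda\mathbf 1_{\{t\in I\}}\delta_y, \tag{10}$$
where $\delta_y$ is the unit mass at $y$.

Put $Z_t=w_t(B_t\cap U)$ and $\kappa_t=\sum_{x\in U}w_t(x)P(x,v)$. Conditional independence and (5) give
$$\mathbb E[e^{-Z_{t+1}}\mid B_0,\dots,B_t]\le\exp\Big(-\sum_{x\in U}w_{t+1}(x)q_t(x)\Big)=\exp\big(-\kappa_{t+1}-(w_{t+1}Q)(B_t\cap U)\big).$$
Let $\mathcal E_t$ be the event that $y\notin B_i$ for all $i\in I$ with $i\le t$. On this event, (10) gives $(w_{t+1}Q)(B_t\cap U)\ge Z_t$. Since $\mathcal E_{t+1}\subseteq\mathcal E_t$,
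$$\mathbb E[e^{-Z_{t+1}}\mathbf 1_{\mathcal E_{t+1}}]\le e^{-\kappa_{t+1}}\,\mathbb E[e^{-Z_t}\mathbf 1_{\mathcal E_t}].$$
We have $Z_0=0$, and $Z_t=0$ for all large $t$. The probability in the lemma is therefore at most
$$\exp\Big(-\sum_{t\ge1}\kappa_t\Big)=\exp\big(-b|I|\varphi/K\big).$$
The equality holds because $i-s\ge1$ whenever $i\in I$ and $s<k$.

*Step 2: re-rooting.* By (3) and (1),
$$m(y)\varphi=\sum_{x\in U}\Gamma_k(x,y)c(x,v)\ge\theta\,\Gamma_k(u,y).$$
Since $\varphi\le1$, this proves the first assertion. Next, $\Gamma_k\le\mathrm{Id}+\Gamma_kQ$ entrywise, so for every $x\in U$,
$$m(y)\Gamma_k(y,x)\le m(y)+\sum_{z\in U}\Gamma_k(z,y)c(z,x)\le m(y)+a\Gamma_k(y).$$
Thus $\varphi/K\ge\theta\Gamma_k(u,y)/(m(y)+a\Gamma_k(y))$, as required. $\square$

## 4. Counting re-infections

We compare times two apart, so that bipartite graphs need no separate treatment. For $y\in U$, let
$$J_t(y)=\Pr(y\notin B_t,\ y\in B_{t+2}).$$

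Let $\gamma$ be any finite measure on $U$. Put $h(y)=\gamma(y)/m(y)$ on $U$ and $h(v)=0$. Call $y\in U$ *flat* if
$$P\big(y,\{x\in V:h(x)<h(y)/2\}\big)\le\tfrac14,$$
and *steep* otherwise. Define the Dirichlet energy
$$\mathcal D(h)=\sum_{\{x,y\}\in E}c(x,y)(h(x)-h(y))^2.$$

**Lemma 7.** For every $t\ge0$,
$$\sum_{y\text{ flat}}\gamma(y)J_t(y)\le4\gamma D_{t+1}+16\gamma D_t.$$
Also,
$$\sum_{y\text{ steep}}\gamma(y)\le4N\sqrt{\mathcal D(h)}.$$

*Proof.* Split the event defining $J_t(y)$ according to whether $q_{t+1}(y)\le1/2$. By (4),
$$\Pr\big(y\in B_{t+2},\ q_{t+1}(y)\le\tfrac12\big)\le\mathbb E\big[2q_{t+1}(y)\mathbf 1_{\{q_{t+1}(y)\le1/2\}}\big]\le4D_{t+1}(y).$$

Suppose instead that $y$ is flat and $q_{t+1}(y)>1/2$. Then the set of $x\in B_{t+1}$ with $h(x)\ge h(y)/2$ has $P(y,\cdot)$-mass at least $1/4$. As $h(v)=0$,
$$h(y)\le8\sum_{x\in U}P(y,x)h(x)\mathbf 1_{\{x\in B_{t+1}\}}.$$
Use $m(y)P(y,x)h(x)=\gamma(x)P(x,y)$ and then (4). For flat $y$ we obtain
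$$\begin{aligned}\gamma(y)\Pr\big(y\notin B_t,\ q_{t+1}(y)>\tfrac12\big)&\le8\sum_{x\in U}\gamma(x)P(x,y)\Pr(y\notin B_t,\ x\in B_{t+1})\\&\le16\sum_{x\in U}\gamma(x)\,\mathbb E\big[q_t(x)P(x,y)\mathbf 1_{\{y\notin B_t\}}\big].\end{aligned}$$
Since $\sum_yP(x,y)\mathbf 1_{\{y\notin B_t\}}=1-q_t(x)$, the sum over flat $y$ is at most $16\gamma D_t$. This proves the first bound.

If $y$ is steep, then
$$\sum_{x:h(x)<h(y)}c(x,y)(h(y)-h(x))^2\ge\frac{m(y)h(y)^2}{16}.$$
Summing over steep $y$ counts each edge at most once, so $\sum_{y\text{ steep}}m(y)h(y)^2\le16\mathcal D(h)$. Cauchy–Schwarz and $\sum_ym(y)\le N^2$ give the second bound. $\square$

## 5. Proof of Theorem 2

Set $L=\lceil4000/\eta\rceil$ and $M=16L/\eta$, so that $M=O(\rho^{-2})$. For an integer $T\ge1$, define
$$\alpha_T=\Gamma_{2T}(u,\cdot),\qquad \beta_T=\frac{a\Gamma_{2T}}{2T},\qquad \varepsilon(T)=\sum_{y\in U:\ \alpha_T(y)<M\beta_T(y)}\alpha_T(y).$$

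The next lemma will show that between times $T$ and $5T$, the probability of not having hit $v$ drops by a factor of 10, up to an error.

**Lemma 8.** Let $T$ be a positive multiple of $L$, and let $\nu$ be a measure on $U$ with $\nu\le Q^T(u,\cdot)$. Then
$$T\,\nu g_{4T}\le\frac{T|\nu|}{10}+\varepsilon(T)+\frac{2MN^2}T.$$

*Proof.* Let $\gamma=\nu\Gamma_T$, and define $h$, flat and steep as in Section 4. We have $\gamma\le\alpha_T$ and $|\gamma|\le T|\nu|$. For $0\le s<T$, (8) and (9) give $g_{4T}\le Q^sg_{4T-s}\le Q^sg_{3T}$. Hence
$$T\,\nu g_{4T}\le\sum_{y\in U}\gamma(y)g_{3T}(y). \tag{11}$$
We bound the contributions of three classes of vertices. For the first two we use only $g_{3T}\le1$.

*Steep vertices.* Lemma 6 gives $h\le1/\theta$. Also, $\gamma-\gamma Q=\nu-\nu Q^T\le\nu$. By reversibility and $h(v)=0$,
$$\mathcal D(h)=\sum_{y\in U}m(y)h(y)(h-Qh)(y)=\sum_{y\in U}h(y)(\gamma-\gamma Q)(y)\le\frac{|\nu|}\theta.$$
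By Lemma 7 and the AM–GM inequality, steep vertices contribute at most
$$5N\sqrt{|\nu|}\le\frac{T|\nu|}{20}+\frac{125N^2}T. \tag{12}$$

*Exceptional vertices.* Call $y$ exceptional if $\alpha_T(y)<M\beta_T(y)$ or $\alpha_T(y)<Mm(y)/T$. By $\gamma\le\alpha_T$ and (1), these vertices contribute at most
$$\varepsilon(T)+\frac{MN^2}T. \tag{13}$$

*Remaining vertices.* Let $y$ be flat and not exceptional. Then
$$m(y)+a\Gamma_{2T}(y)=m(y)+2T\beta_T(y)\le\frac{3T\alpha_T(y)}M.$$
Put $\ell=T/L$. For $2T\le t<3T$, apply Lemma 6 with $k=2T$ and $I=\{t+2,t+4,\dots,t+2\ell\}$. The resulting bound is at most $e^{-4}$, because
$$\frac{b\theta\ell M}{3T}=\frac{16b\theta}{3\eta}\ge4.$$

If $y\notin B_t$, then either $y$ is uninfected at all times in $I$, or $y\in B_{t+2i+2}\setminus B_{t+2i}$ for some $0\le i<\ell$. Therefore
$$g_{3T}(y)\le g_t(y)\le e^{-4}+\sum_{i=0}^{\ell-1}J_{t+2i}(y).$$
Average over the $T$ values of $t$. Each index $t+2i$ occurs at most $\ell$ times and is at most $4T-2$, so
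$$g_{3T}(y)\le e^{-4}+\frac1L\sum_{s=0}^{4T-2}J_s(y).$$
By Lemma 7, the remaining vertices contribute at most $e^{-4}T|\nu|+\frac{20}L\sum_{i<4T}\gamma D_i$. Grouping terms by the value of $s+i$ and applying (9),
$$\sum_{i<4T}\gamma D_i=\sum_{s<T}\sum_{i<4T}\nu Q^sD_i\le\frac{5T|\nu|}\eta.$$
Their contribution is thus at most
$$\Big(e^{-4}+\frac{100}{L\eta}\Big)T|\nu|\le\frac{T|\nu|}{20}. \tag{14}$$

Adding (12), (13) and (14), and using $M\ge125$, proves the lemma. $\square$

Each error $\varepsilon(T)$ is clearly at most $MN$. In fact their sum over all geometric scales has the same order. The argument is in the spirit of the filling scheme from ergodic theory. Set
$$T_j=5^jL\lceil N\rceil\qquad(j\ge0).$$

**Lemma 9.** $\sum_{j\ge0}\varepsilon(T_j)\le2MN$.

*Proof.* Let $\bar P$ be the stochastic matrix obtained from $P$ by making $v$ absorbing. Define measures on $V$ by
$$\bar\alpha_j=\sum_{s<2T_j}\bar P^s(u,\cdot),\qquad \bar\beta_j=\frac1{2T_j}\sum_{s<2T_j}a\bar P^s.$$
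They agree with $\alpha_{T_j}$ and $\beta_{T_j}$ on $U$, and $|\bar\beta_j|=N$. The matrix $\Pi_j=\frac15\sum_{i=0}^4\bar P^{2iT_j}$ is stochastic, and
$$\bar\alpha_{j+1}=5\bar\alpha_j\Pi_j,\qquad \bar\beta_{j+1}=\bar\beta_j\Pi_j.$$
Let $\Phi_j=|\bar\alpha_j\wedge2M\bar\beta_j|$, where $\wedge$ denotes the pointwise minimum. Then $0\le\Phi_j\le2MN$, and
$$\Phi_{j+1}\ge\big|(5\bar\alpha_j\wedge2M\bar\beta_j)\Pi_j\big|=\big|5\bar\alpha_j\wedge2M\bar\beta_j\big|\ge\Phi_j+\varepsilon(T_j).$$
For the last inequality, multiplying $\bar\alpha_j$ by 5 never decreases the minimum. Where $\bar\alpha_j(y)<M\bar\beta_j(y)$, it raises the minimum from $\bar\alpha_j(y)$ to at least $2\bar\alpha_j(y)$. Summing over $j$ finishes the proof. $\square$

*Proof of Theorem 2.* With $(X_t)$ from Lemma 5, put
$$\nu_j(y)=\Pr\nolimits_u(\tau_v>T_j,\ X_{T_j}=y),\qquad z_j=T_j|\nu_j|=T_j\Pr\nolimits_u(\tau_v>T_j).$$
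If the cobra walk has not hit $v$, neither has $X$. Hence $\nu_j\le Q^{T_j}(u,\cdot)$. Restarting from $X_{T_j}$ and using (8) gives $|\nu_{j+1}|\le\nu_jg_{4T_j}$. By Lemma 8,
$$z_{j+1}\le\frac{z_j}2+5\varepsilon(T_j)+\frac{10MN^2}{T_j}.$$
We have $z_0\le T_0$ and $N\le T_0\le MN$. Solving the recursion and applying Lemma 9,
$$\sum_{j\ge0}z_j\le2\Big(MN+10MN+\frac{25}2MN\Big)=47MN.$$
Finally,
$$H(u,v)=\sum_{t\ge0}\Pr\nolimits_u(\tau_v>t)\le T_0+4\sum_{j\ge0}z_j\le189MN=O(\rho^{-2}N_v).\qquad\square$$

## 6. Global bounds

*Proof of Theorem 1.* Now let $u,v$ be arbitrary, and take a shortest path $u=x_0,\dots,x_r=v$. For $y\in V$, let $x_j$ be a vertex of the path nearest to $y$. For every $i$,
$$|i-j|=\operatorname{dist}(x_i,x_j)\le2\operatorname{dist}(y,x_i).$$
It follows that
$$\sum_i\theta^{\operatorname{dist}(y,x_i)}\le\sum_{s\in\mathbb Z}\theta^{|s|/2}\le\frac2{1-\sqrt\theta}\le\frac4\eta.$$
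Summing over $y$ gives $\sum_iN_{x_i}\le4n/\eta$. By Theorem 2,
$$H(u,v)\le\sum_{i=1}^rH(x_{i-1},x_i)=O(\rho^{-3}n).$$

Let $t_*=\lceil2\max_{x,y}H(x,y)\rceil$. By Markov's inequality, a walk from any vertex hits $v$ within $t_*$ rounds with probability at least $1/2$. The active set is never empty, so restarting gives $\Pr_u(\tau_v>kt_*)\le2^{-k}$. A union bound over $v$ gives the stated tail estimate. Summing it yields $\mathbb E_u\tau_{\rm cov}\le t_*(\log_2n+3)$. $\square$

By (6), we also have $\Pr(A_{kt_*}\ne V)\le n2^{-k}$. So the dual epidemic, called BIPS in [3], infects every connected graph in $O(\rho^{-3}n\log n)$ rounds, in expectation and with high probability.

*Proof of Theorem 3.* As in [4], we track the volume $\operatorname{vol}(A)=\sum_{x\in A}d(x)$ of the dual epidemic with source $v$. Put $\lambda=b/\Delta$. Given $A_t=A$, let $p(x)$ be the fraction of neighbours of $x$ in $A$, so that $\sum_xd(x)p(x)=\operatorname{vol}(A)$.

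By (7), we may apply (5) at each $x\ne v$ with $s=3b$, $q=p(x)$ and $w=\lambda d(x)\le b$. Since $f_{s-w}\ge f_b$, (4) gives
$$\mathbb E\big[e^{-\lambda\operatorname{vol}(A_{t+1})}\mid A_t=A\big]\le e^{-\lambda(\operatorname{vol}(A)+W(A))},$$
where
$$W(A)=d(v)(1-p(v))+\eta\sum_{x\ne v}d(x)p(x)(1-p(x)).$$

Suppose $A\ne V$. Take $y\notin A$ nearest to $v$, and let $x$ precede $y$ on a shortest path from $v$. If $x=v$, the first term of $W(A)$ is at least 1. Otherwise $x$ has neighbours both inside and outside $A$, so $d(x)p(x)(1-p(x))\ge1/2$. In both cases $W(A)\ge\eta/2$.

The state $V$ is absorbing, so induction gives
$$\mathbb E\big[e^{-\lambda\operatorname{vol}(A_t)}\mathbf 1_{\{A_t\ne V\}}\big]\le e^{-\lambda\eta t/2}.$$
Since $\operatorname{vol}(A_t)\le2|E|$, (6) and a union bound over $v$ yield
$$\Pr\nolimits_u(\tau_{\rm cov}>t)\le n\exp\big(\lambda(2|E|-\eta t/2)\big).$$
Summing the minimum of this bound and 1 over $t$ proves the theorem. $\square$

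## 7. Complete trees

*Proof of Theorem 4.* Start at a leaf $x_0$. Let $x_j$ be its ancestor at height $j$, and write $\sigma_j=\tau_{x_j}$. Put $r=\lceil2\log_k(2h)\rceil$. We claim that
$$\Pr(\sigma_{j+r}-\sigma_j\le j)\le\tfrac12\qquad(1\le j\le h-r). \tag{15}$$

Condition on the history up to $\sigma_j$. At that time all active vertices lie in the subtree rooted at $x_j$. Suppose the event in (15) occurs. Then for some $s\in[\sigma_j,\sigma_j+j)$ there is a walk $x_j=y_0,\dots,y_l=x_{j+r}$ with $l\le j$ that first visits $x_{j+r}$ at its last step and satisfies $y_i\in R_{s+i}(y_{i-1})$ for $1\le i\le l$.

The vertices $y_0,\dots,y_{l-1}$ are within distance $j-1$ of $x_j$, so none is a leaf. They lie strictly below $x_{j+r}$, so none is the root. All therefore have degree $k+1$. For a given $s$, a given such walk is realised with probability at most $(2/(k+1))^l$. Call this its weight.

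Let $F(x)=k^{-\operatorname{dist}(x,x_{j+r})/2}$. At each vertex $x\ne x_{j+r}$ of degree $k+1$,
$$\frac2{k+1}\sum_{y\sim x}F(y)=\frac{4\sqrt k}{k+1}F(x)\le F(x),$$
because $k\ge14$. Iterating this inequality and using $F(x_{j+r})=1$, the total weight of the walks above is at most $F(x_j)=k^{-r/2}\le1/(2h)$. There are $j\le h$ choices of $s$, which proves (15).

Thus $\mathbb E[\sigma_{j+r}-\sigma_j]\ge j/2$. Summing over $j=r,2r,\dots,(\lfloor h/r\rfloor-1)r$ gives
$$H(x_0,x_h)\ge\frac r2\binom{\lfloor h/r\rfloor}2=\Omega\Big(\frac{h^2}{\log h}\Big).$$
The cover time is at least this hitting time, while the diameter is $2h$. $\square$
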